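\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
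\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Elastically killed diffusions with common noise: nonlinear well-posedness, the optimal rate and sharp boundary integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reflected diffusions on the half-line which share a common noise, interact through their empirical measure and are killed elastically at the origin. The drift and both volatilities may depend on the measure, and need only be measurable in time and space. We prove that the limiting nonlinear SPDE has exactly one measure-valued solution for every initial law, and that the empirical measures converge to it uniformly in time. For interaction in the drift we obtain the optimal rate $N^{-1/2}$. For constant correlation $\rho$ and regular volatility we also identify the critical exponent for $L^p$-integrability of the density at all times. Hambly, Meier and S{\o}jmark conjectured that square integrability fails at exceptional times. We show that there is a threshold $\rho_c\in(1/5,2/3)$ such that the conjecture is true for $\rho>\rho_c$ and false for $\rho<\rho_c$.
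\end{abstract}

\noindent\textbf{Keywords---} Nonlinear SPDE, common noise, elastic killing, measurable coefficients, exceptional times

\section{Introduction}

Fix a horizon $T$, a killing rate $\kappa\in[0,\infty)$ and a probability measure $\nu_0$ on $\R_+=[0,\infty)$. We study $N$ particles which start from independent samples of $\nu_0$ and follow the dynamics
\begin{equation}\label{particles}
dX^i_t=\mu(t,X^i_t,\nu^N_t)\,dt+\beta(t,X^i_t,\nu^N_t)\,dW^0_t+\alpha(t,X^i_t,\nu^N_t)\,dW^i_t+dL^i_t .
\end{equation}
Here $W^0,\dots,W^N$ are independent Brownian motions, and $L^i$ is the reflection term which keeps $X^i$ in $\R_+$. Particle $i$ is killed at $\tau^i=\inf\{t:L^i_t>\chi^i\}$, where the $\chi^i$ are independent exponential clocks of rate $\kappa$. The interaction is through the empirical measure of the survivors,
\begin{equation}\label{empirical}
\nu^N_t=\frac1N\sum_{i=1}^N\one_{t<\tau^i}\,\delta_{X^i_t}.
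\end{equation}

Hambly, Meier and S{\o}jmark \cite{HMS} introduced this system as an elastic counterpart of the absorbing credit models in \cite{Bush,HL}. They take $\beta=\rho(t)\sigma(t,x)$ and $\alpha=(1-\rho(t)^2)^{1/2}\sigma(t,x)$, with $\mu$ and $\sigma$ twice differentiable in space. Their initial law has an $L^2$-density and tails lighter than any exponential. They show that limit points of $\nu^N$ solve an SPDE and belong to a class $\Lambda$, defined by tail, boundary and concentration bounds. In the absence of interaction they prove uniqueness within $\Lambda$ \cite[Theorems 2.4 and 2.5]{HMS}. For a measure-dependent drift they obtain subsequential limits and leave uniqueness open \cite[Section 7]{HMS}. They also prove that the density $V_t$ of the limit lies in $L^2$ for almost every $t$, and conjecture that this does not extend to every $t$ \cite[Section 6.1]{HMS}.

\subsection{Summary of main results}

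Formally, the limiting density solves
\[
dV_t=\Bigl(\tfrac12\partial_{xx}\bigl((\alpha^2+\beta^2)V_t\bigr)-\partial_x(\mu V_t)\Bigr)dt-\partial_x(\beta V_t)\,dW^0_t
\]
with a Robin condition at the origin that involves $\dot W^0$. We prove three results about it.

First, the nonlinear equation is well posed among \emph{all} measure-valued solutions (Theorem \ref{thm:wp}). All three coefficients may depend on the measure. We need no class $\Lambda$, no continuity in $(t,x)$ and no condition on $\nu_0$.

Secondly, the whole sequence $\nu^N$ converges to this solution uniformly in time. If only the drift depends on the measure, as in \cite{HMS}, and $\nu_0$ has a moment of order greater than one, then the error is of order $N^{-1/2}$ (Theorem \ref{thm:limit}).

Thirdly, for constant $\rho$ and regular $\sigma$ there is a critical exponent $p_*(\rho)$. The density lies in $L^p$ at all positive times if $p<p_*$, and leaves $L^p$ on a dense set of times if $p>p_*$ (Theorem \ref{thm:Lp}). As $\rho$ increases from $0$ to $1$, the exponent decreases strictly from $\infty$ to $1$. This decides the conjecture for every constant correlation but one.

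Two cases remain open. We give no rate when the volatilities depend on the measure. We also do not decide the endpoint $p=p_*$, which for $p=2$ is the single value $\rho=\rho_c$.

\subsection{Unfolding the elastic boundary}

The uniqueness proof rests on two observations. Multiplying a solution by a function which satisfies the Robin condition, and then extending it evenly, gives an equation on the whole line. The boundary survives only as a jump in the coefficients, so a theory for measurable coefficients needs no boundary estimates. Moreover, since solutions are non-negative, the Cauchy--Schwarz inequality preserves parabolicity under mollification. Every solution therefore has a density in $L^2(dt\,dx)$. This is exactly the integrability needed to control the nonlinearity in $H^{-1}$.

\subsection{Literature on rough coefficients and Brownian boundaries}

Energy estimates for mollified measure-valued solutions appear in \cite{KX}, and were carried out in $H^{-1}$ on the half-line in \cite{HL,HMS}. The $H^{-1}$ method also gives uniqueness for one-dimensional Fokker--Planck equations with measurable coefficients, either without noise \cite{BRR} or with a noise of order zero \cite{RR}. On $\R^d$ with common noise, uniqueness among measures is proved in \cite{CG} for smooth coefficients, and regularity of limit points and existence for coefficients of low regularity are studied in \cite{Cr1,Cr2}. Our passage to the limit follows Krylov's method for measurable coefficients \cite{K80}. The change of measure that we use for the rate is familiar from work on interaction in the drift \cite{La,Ja,HSS}.

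Singularities of the density at a Brownian boundary were studied in \cite{BCS,BN}. For $\kappa=0$ and constant coefficients, the distribution function of the limit solves a Dirichlet problem with transport noise. For such problems, Krylov \cite{K03a} showed that the H\"older exponent at the boundary becomes arbitrarily small as $\rho\to1$. A positive exponent is obtained in \cite{K03b,Ge}, and the weighted theory of \cite{KL} gives better regularity for small noise. These works anticipate the two extreme regimes of Theorem \ref{thm:Lp}. Our contribution is the matching pair of bounds for each $\rho$, together with the strict monotonicity that yields a single threshold. Mallein and Mi{\l}o\'s \cite{MM} study the corresponding exponent at a \emph{fixed} time, and we borrow from them the use of log-concavity.

\section{The limiting SPDE and the main theorems}

Let $\M$ be the space of sub-probability measures on $\R_+$, with the metric
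\[
d_0(\xi,\xi')=\sup\{|\ip{\xi-\xi'}{\phi}|:\|\phi\|_\infty\le1,\ \|\phi\|_{\mathrm{Lip}}\le1\}.
\]
The following assumption is in force throughout.

\begin{assumption}[Coefficients]\label{ass}
The functions $\mu,\alpha,\beta:[0,T]\times\R_+\times\M\to\R$ are Borel, and there is a constant $K\ge1$ such that
\begin{enumerate}
\item $|\mu|,|\beta|\le K$ and $K^{-1}\le\alpha\le K$;
\item $|f(t,x,\xi)-f(t,x,\xi')|\le Kd_0(\xi,\xi')$ for $f\in\{\mu,\alpha,\beta\}$.
\end{enumerate}
\end{assumption}

This covers both the linear and the nonlinear model of \cite{HMS}, read with $\sup_t\rho(t)<1$ as in the uniqueness proof there.

\begin{defn}[Solutions of the SPDE]
Let $W^0$ be a Brownian motion in a filtration $(\F_t)$. A \emph{solution} is a progressively measurable $\M$-valued process $\nu$ such that, for each $\phi\in C_c^\infty(\R_+)$ with $\phi'(0)=\kappa\phi(0)$, almost surely for all $t\in[0,T]$,
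\begin{equation}\label{spde}
\ip{\nu_t}{\phi}=\ip{\nu_0}{\phi}+\int_0^t\ip{\nu_s}{\mu\phi'+\tfrac12(\alpha^2+\beta^2)\phi''}\,ds+\int_0^t\ip{\nu_s}{\beta\phi'}\,dW^0_s .
\end{equation}
The coefficients are evaluated at $(s,\cdot,\nu_s)$.
\end{defn}

\begin{defn}[Solutions of the particle system]
A \emph{weak solution} of \eqref{particles}--\eqref{empirical} is given on a filtered space carrying a Brownian motion $(W^0,\dots,W^N)$ and i.i.d.\ $\F_0$-measurable variables $X^i_0$ of law $\nu_0$. The processes $X^i\ge0$ and $L^i$ are continuous and adapted, and $L^i$ starts at $0$, is non-decreasing and grows only when $X^i=0$. The $\tau^i\in(0,T]\cup\{\infty\}$ are stopping times, no two finite ones coincide, and
\[
M^i_t=\one_{\tau^i\le t}-\kappa L^i_{t\wedge\tau^i}
\]
is a martingale for each $i$.
\end{defn}

The last condition is the martingale form of elastic killing. If the coefficients are Lipschitz in $x$, a solution is built from the clocks $\chi^i$ by solving a Lipschitz reflected SDE between consecutive killing times. The $M^i$ are then martingales by lack of memory. For measurable coefficients one can use Krylov's construction \cite[Section 2.6]{K80} between killing times, but we will need neither existence nor uniqueness of the finite system in that case.

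\subsection{Well-posedness and functional convergence}

\begin{theorem}[Well-posedness]\label{thm:wp}
For every probability measure $\nu_0$ on $\R_+$, the SPDE \eqref{spde} has a solution, and it is unique both pathwise and in law. The solution has the form $\nu=\Phi(W^0)$, has continuous paths in $\M$ and is adapted to $W^0$. For almost every $(\omega,t)$ it has a density $V_t$, and
\[
\E\int_0^T\|V_t\|_2^2\,dt\le C(K,T,\kappa).
\]
\end{theorem}

\begin{theorem}[Functional limit theorem]\label{thm:limit}
For each $N$ take any weak solution of the particle system, and let $\nu=\Phi(W^0)$ be driven by its common noise.
\begin{enumerate}
\item We have $\E\sup_{t\le T}d_0(\nu^N_t,\nu_t)\to0$.
\item If $\alpha$ and $\beta$ do not depend on the measure, and $\int x^r\nu_0(dx)<\infty$ for some $r>1$, then
\[
\E\sup_{t\le T}d_0(\nu^N_t,\nu_t)^2\le \frac CN,
\]
where $C$ depends only on $K$, $T$, $r$ and this moment.
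\end{enumerate}
\end{theorem}

\begin{remark}
The order in (ii) is attained already at $t=0$, unless $\nu_0$ is a Dirac mass. The value $r=1$ is not enough. Indeed, let $\nu_0$ give mass $c(k\log k)^{-2}$ to each integer $k\ge2$. Then $d_0(\nu^N_0,\nu_0)\ge\frac12\sum_k|\nu_0^N(\{k\})-\nu_0(\{k\})|$, so $\sqrt N\,\E\, d_0(\nu^N_0,\nu_0)\to\infty$ by the central limit theorem and Fatou's lemma.
\end{remark}

\subsection{Integrability of the density at all times}

For the last theorem we return to volatilities of the type used in \cite{HMS}. The drift may still be measurable and measure-dependent.

\begin{assumption}[Constant correlation]\label{ass:rho}
We have $\beta=\rho\sigma$ and $\alpha=(1-\rho^2)^{1/2}\sigma$ for a constant $\rho\in(0,1)$. The function $\sigma=\sigma(t,x)$ is $C^{1,2}$, the derivative $\partial_x\sigma$ is bounded, and $\sup_t\int_0^\infty|\partial_t\sigma|\,dx<\infty$.
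\end{assumption}

\begin{theorem}[Sharp integrability]\label{thm:Lp}
There is a continuous, strictly decreasing bijection $\gamma:(0,1)\to(0,1)$, not depending on $\mu,\sigma,\kappa,\nu_0$ or $T$, with the following property. Under Assumption \ref{ass:rho}, set $p_*=1/(1-\gamma(\rho))$. Then, with probability one:
\begin{enumerate}
\item $\nu_t$ has a density $V_t$ for every $t\in(0,T]$, and $\sup_{t\in[t_0,T]}\|V_t\|_p<\infty$ for all $t_0>0$ and $1\le p<p_*$;
\item on a dense $G_\delta$ set of times $t\in(0,T)$ we have
\[
\liminf_{\eps\to0}\frac{\log\nu_t([0,\eps])}{\log\eps}=\gamma(\rho),
\]
and at these times $V_t\notin L^p$ for every $p>p_*$.
\end{enumerate}
Moreover, $\gamma(\rho)<1-\rho^2$, and $\rho_c:=\gamma^{-1}(1/2)$ lies in $(1/5,2/3)$.
\end{theorem}

Thus $V_t\in L^2$ at every positive time when $\rho<\rho_c$, while this fails on a dense set of times when $\rho>\rho_c$. The function $\gamma$ is characterised in \eqref{gamma}, but we have no closed formula for it.

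\section{Energy estimates for the unfolded equation}

We call \eqref{spde} a \emph{linear equation} when $\mu,\alpha,\beta$ are replaced by given progressively measurable random fields of $(t,x)$ obeying Assumption \ref{ass}(i). For linear equations we allow any $\F_0$-measurable initial value in $\M$. Every solution of \eqref{spde} solves the linear equation obtained by inserting it into the coefficients.

By smoothing and cutting off, a linear equation extends to all $\phi\in C_b^2(\R_+)$ with $\phi'(0)=\kappa\phi(0)$. These functions include
\[
h_0(x)=2-e^{-\kappa x}\in[1,2],
\]
and those of compact support are uniformly dense in $C_0(\R_+)$. Hence solutions have continuous paths in $\M$.

A \emph{weight} is a positive function $h\in C^2(\R_+)$ such that $h'(0)=\kappa h(0)$ and $h'/h$, $h''/h$ are bounded. Given a weight, define an even measure $m_t$ on $\R$ by
\[
\ip{m_t}{\psi}=\ip{\nu_t}{h\psi^e},\qquad \psi^e(x)=\tfrac12(\psi(x)+\psi(-x)).
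\]
We call $m$ the \emph{unfolding} of $\nu$.

\begin{lemma}[Unfolding]\label{lem:unfold}
If $\nu$ solves a linear equation, then in the sense of distributions on $\R$,
\begin{equation}\label{unfolded}
dm=\bigl(\tfrac12\partial_{xx}(Am)-\partial_x(Bm)+Qm\bigr)dt+\bigl(-\partial_x(Sm)+Rm\bigr)dW^0,
\end{equation}
where, with $\sgn0=0$ and all other functions evaluated at $|x|$,
\begin{gather*}
A=\alpha^2+\beta^2,\qquad B=\sgn(x)\Bigl(\mu+A\frac{h'}h\Bigr),\qquad Q=\mu\frac{h'}h+\frac A2\frac{h''}h,\\
S=\sgn(x)\beta,\qquad R=\beta\frac{h'}h .
\end{gather*}
These coefficients are bounded, and $A-S^2\ge K^{-2}$. If $h$ is bounded, all test functions in $C_b^2(\R)$ are allowed.
\end{lemma}

\begin{proof}
Since $(\psi^e)'(0)=0$, the function $\phi=h\psi^e$ satisfies the Robin condition. Insert it into \eqref{spde} and expand the derivatives.
\end{proof}

Write $(\cdot,\cdot)$ for the inner product of $L^2(\R)$. For $\lambda\ge1$ let $G=(\lambda^2-\partial_{xx})^{-1}$, which has kernel $e^{-\lambda|x-y|}/(2\lambda)$. We equip $H^{-1}(\R)$ with the norm $\|f\|_{-1}^2=\ip{f}{Gf}$. By Plancherel's theorem,
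\begin{equation}\label{norms}
\|\partial_xf\|_{-1}\le\|f\|_2,\quad \|f\|_{-1}\le\lambda^{-1}\|f\|_2,\quad \|\partial_xGf\|_2\le\|f\|_{-1},\quad \lambda\|Gf\|_2\le\|f\|_{-1}.
\end{equation}

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $n,f_j,g_j\in L^2(\Omega\times[0,T]\times\R)$ be progressively measurable, with $n_0\in L^2(\Omega,\F_0;H^{-1})$ and
\[
dn=\bigl(\tfrac12\partial_{xx}f_2-\partial_xf_1+f_0\bigr)dt+\bigl(-\partial_xg_1+g_0\bigr)dW^0 .
\]
Suppose that, for a constant $C_1$ and a process $\Theta\ge0$, all the $f_j$ and $g_j$ have $L^2(\R)$-norm at most $C_1(\|n\|_2+\Theta)$, and that
\[
(f_2,n)-\|g_1\|_2^2\ge K^{-2}\|n\|_2^2-C_1\Theta(\|n\|_2+\Theta).
\]
Then there are $\lambda$ and $C$, depending only on $K$ and $C_1$, and a continuous local martingale $M$ such that
\[
d\|n\|_{-1}^2+\tfrac12K^{-2}\|n\|_2^2\,dt\le C\bigl(\|n\|_{-1}^2+\Theta^2\bigr)dt+dM .
\]
\end{lemma}

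\begin{proof}
Apply It\^o's formula for the squared norm in the triple $L^2\subset H^{-1}\subset H^{-2}$ \cite[Theorem 4.2.5]{LR}. Since $\partial_{xx}G=\lambda^2G-1$, the drift of $\|n\|_{-1}^2$ is
\[
-(f_2,n)+\lambda^2(f_2,Gn)+2(f_1,\partial_xGn)+2(f_0,Gn)+\|-\partial_xg_1+g_0\|_{-1}^2 .
\]
Put $y=\|n\|_2+\Theta$. By \eqref{norms} and the hypotheses, the drift is at most
\[
-K^{-2}\|n\|_2^2+C_1\Theta y+3C_1^2\lambda^{-1}y^2+5C_1\lambda\|n\|_{-1}y .
\]
Take $\lambda=1+24C_1^2K^2$ and use Young's inequality.
\end{proof}

\begin{proposition}[Every solution has a density]\label{prop:L2}
Let $\nu$ solve a linear equation, and let $m$ be its unfolding with a bounded weight $h$. Then $m_t\in L^2(\R)$ for almost every $(\omega,t)$, and
\[
\E\int_0^T\|m_t\|_2^2\,dt\le C\,\E\int_{\R_+}\int_{\R_+} e^{-|x-y|}h(x)h(y)\,\nu_0(dx)\nu_0(dy).
\]
The constant depends only on $K$, $T$ and the bounds for $h'/h$ and $h''/h$. In particular, taking $h=h_0$ gives $\E\int_0^T\|V_t\|_2^2dt\le C(K,T,\kappa)$.
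\end{proposition}

\begin{proof}
Let a superscript $\eps$ denote convolution with the Gaussian kernel of variance $\eps$. By \eqref{unfolded}, $n=m^\eps$ satisfies the equation of Lemma \ref{lem:energy} with $f_2=(Am)^\eps$, $g_1=(Sm)^\eps$, and so on. As $m\ge0$, all the $f_j$ and $g_j$ are bounded pointwise by a constant times $n$. The Cauchy--Schwarz inequality gives $g_1^2\le n\,(S^2m)^\eps$, so
\[
(f_2,n)-\|g_1\|_2^2\ge\bigl(n,((A-S^2)m)^\eps\bigr)\ge K^{-2}\|n\|_2^2 .
\]
Thus Lemma \ref{lem:energy} applies with $\Theta=0$. The mass of $m$ is bounded, so $M$ is a martingale, and Gronwall's lemma gives
\[
\E\int_0^T\|m^\eps_t\|_2^2\,dt\le C\,\E\|m_0\|_{-1}^2 .
\]
The form of the kernel of $G$ shows that $\|m_0\|_{-1}^2$ is at most the stated double integral. Let $\eps\downarrow0$, using Plancherel's theorem and monotone convergence.
\end{proof}

\section{Limit points of the particle system}

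In this section the $N$-th system may have its own coefficients $\mu_N,\alpha_N,\beta_N$. We assume that they satisfy Assumption \ref{ass} with the same $K$, and that for each fixed measure they converge to $\mu,\alpha,\beta$ for almost every $(t,x)$.

\begin{proposition}\label{prop:tight}
The sequence $(\nu^N,W^0)$ is tight in $D([0,T];\M)\times C([0,T])$, and every limit point is a solution of \eqref{spde}.
\end{proposition}

\begin{proof}
\emph{The evolution equation.} The compensator of $\one_{\tau^i\le t}$ is carried by $\{X^i=0\}$, so $X^i_{\tau^i}=0$ on $\{\tau^i\le T\}$. Apply It\^o's formula to $\phi(X^i_t)\one_{t<\tau^i}$. By the Robin condition, the boundary terms combine to $-\phi(0)\,dM^i$. Hence $\nu^N$ satisfies \eqref{spde}, with its own coefficients and initial value, up to the martingale
\[
I^N_t=\frac1N\sum_{i=1}^N\Bigl(\int_0^{t\wedge\tau^i}\alpha_N\phi'(X^i_s)\,dW^i_s-\phi(0)M^i_t\Bigr).
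\]
The summands are orthogonal and $[M^i]_T\le1$. Therefore $\E\sup_t|I^N_t|^2\le C_\phi/N$.

\emph{Tightness.} The semimartingales $X^i-L^i$ have bounded drift and volatility. By Skorokhod's formula, the moduli of continuity of $X^i$ and $L^i$ at scale $\delta$ have expectation at most $C\delta^{1/3}$. For $s<t$,
\[
d_0(\nu^N_t,\nu^N_s)\le\frac1N\sum_i\bigl(|X^i_t-X^i_s|+\kappa(L^i_t-L^i_s)\bigr)+2\sup_{u\le T}\Bigl|\frac1N\sum_iM^i_u\Bigr| .
\]
Thus $\E\sup_{|t-s|\le\delta}d_0(\nu^N_t,\nu^N_s)\le C(\delta^{1/3}+N^{-1/2})$. Also $\E\sup_t\nu^N_t([x,\infty))\to0$ as $x\to\infty$, uniformly in $N$. This gives compact containment, tightness and continuity of the limit points. Let $(\nu,W^0)$ be one of them. Independence of the increments of $W^0$ from the past passes to the limit, so $W^0$ is a Brownian motion in the filtration of the pair.

\emph{An occupation bound.} The mean $\E\nu^N_t$ solves a deterministic linear equation with no noise. Its drift and squared volatility are the densities of $\E[\mu_N\nu^N_t]\,dt$ and $\E[(\alpha_N^2+\beta_N^2)\nu^N_t]\,dt$ with respect to $\E[\nu^N_t]\,dt$. Proposition \ref{prop:L2}, with $2K$ in place of $K$, gives
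\begin{equation}\label{krylov}
\E\int_0^T\ip{\nu^N_t}{e(t,\cdot)}\,dt\le C\|e\|_{L^2([0,T]\times\R_+)}
\end{equation}
for all Borel $e\ge0$, uniformly in $N$. The same bound holds for $\nu$, first for continuous $e$ of compact support and hence for all $e$.

\emph{Passage to the limit.} Let $F$ be one of $\mu$, $\alpha^2+\beta^2$, $\beta$, and let $F_N$ be its counterpart in the $N$-th system. Let $F^k$ be a mollification of $F$ in $(t,x)$ at scale $1/k$. Fix a bounded interval $I$ containing the support of $\phi$. For a compact set $\mathcal K\subset\M$ put
\[
e_{N,k}(t,x)=\one_I(x)\sup_{\xi\in\mathcal K}|F_N-F^k|(t,x,\xi).
\]
The functions involved are uniformly Lipschitz in $\xi$. Covering $\mathcal K$ by finitely many small balls therefore gives $\lim_k\limsup_N\|e_{N,k}\|_{L^2}=0$. By \eqref{krylov} and compact containment,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\E\int_0^T\ip{\nu^N_t}{\one_I\,|F_N-F^k|(t,\cdot,\nu^N_t)}\,dt=0 .
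\]
The same is true with $(\nu,F)$ in place of $(\nu^N,F_N)$. So we may replace the coefficients by the $F^k$ in both equations, with errors that vanish as $k\to\infty$. For the stochastic integrals this uses the It\^o isometry and the boundedness of the integrands.

For fixed $k$, the integrands are bounded continuous functions of $(t,\nu^N_t)$. Hence the Lebesgue and stochastic integrals converge in law jointly with $(\nu^N,W^0)$ \cite[Theorem 2.2]{KP}. Since $I^N\to0$ and $\nu^N_0\to\nu_0$, we obtain \eqref{spde}.
\end{proof}

\section{Pathwise uniqueness and identification of the limit}

\begin{proposition}\label{prop:unique}
Pathwise uniqueness holds for every linear equation, and for the nonlinear equation \eqref{spde}.
\end{proposition}

\begin{proof}
Let $\nu,\tilde\nu$ be two solutions with the same noise and initial value. Let $m,\tilde m$ be their unfoldings, and put $n=m-\tilde m$.

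For a linear equation use the weight $h_0$. Proposition \ref{prop:L2} shows that $n\in L^2(\Omega\times[0,T]\times\R)$. Since $n$ solves \eqref{unfolded}, Lemma \ref{lem:energy} applies with $\Theta=0$. Localisation and Gronwall's lemma give $n=0$.

In the nonlinear case $\|n\|_{-1}$ must also control $d_0$, and for this we adapt the weight to $\nu_0$. Let
\[
g(x)=\int\bigl(\sech(x-y)+\sech(x+y)\bigr)\nu_0(dy).
\]
Then $g>0$, $g'(0)=0$, $|g'|,|g''|\le g$ and $\int_0^\infty g=\pi$. The functions $h_0(g+\delta)^{-1/2}$, $\delta\ge0$, are therefore weights, with bounds on the ratios $h'/h$ and $h''/h$ that are uniform in $\delta$. They are bounded when $\delta>0$. Since $e^{-|z|}\le\sech z$ and $2h(x)h(y)\le h(x)^2+h(y)^2$, each of them satisfies
\[
\iint e^{-|x-y|}h(x)h(y)\,\nu_0(dx)\nu_0(dy)\le\int h^2g\,d\nu_0\le4 .
\]
Apply Proposition \ref{prop:L2} and let $\delta\downarrow0$. We find that, for the weight $h=h_0g^{-1/2}$ which we use from now on,
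\begin{equation}\label{weightedL2}
\E\int_0^T\bigl(\|m_t\|_2^2+\|\tilde m_t\|_2^2\bigr)dt<\infty .
\end{equation}
This weight has $1/h\in L^2(\R_+)$. If $\phi$ is bounded by $1$ and $1$-Lipschitz, then $\psi=(\phi/h)(|\cdot|)$ has $H^1(\R)$-norm at most $C$, and $\ip{\nu_t-\tilde\nu_t}{\phi}=(n_t,\psi)$. Hence, for almost every $(\omega,t)$,
\begin{equation}\label{d0}
d_0(\nu_t,\tilde\nu_t)\le C\|n_t\|_{-1}.
\end{equation}

Subtract the two equations \eqref{unfolded}, marking the coefficients of the second with a tilde. We obtain the equation of Lemma \ref{lem:energy} with
\[
f_2=An+(A-\tilde A)\tilde m,\qquad g_1=Sn+(S-\tilde S)\tilde m,
\]
and similar expressions for $f_1,f_0,g_0$. Each difference of coefficients is bounded by $Cd_0(\nu,\tilde\nu)$, uniformly in $x$. Since $A-S^2\ge K^{-2}$, the lemma applies with $\Theta=d_0(\nu,\tilde\nu)\|\tilde m\|_2$. By \eqref{d0},
\[
d\|n\|_{-1}^2\le C\bigl(1+\|\tilde m\|_2^2\bigr)\|n\|_{-1}^2\,dt+dM .
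\]
In view of \eqref{weightedL2}, the process
\[
\|n_t\|_{-1}^2\exp\Bigl(-C\int_0^t(1+\|\tilde m_s\|_2^2)\,ds\Bigr)
\]
is a non-negative local supermartingale with a strictly positive exponential factor. It starts at zero, so $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp} and Theorem \ref{thm:limit}(i)]
Let $\mu_N,\alpha_N,\beta_N$ be mollifications of the coefficients in $x$ at scale $1/N$. They are Lipschitz in $x$, so the corresponding particle systems have solutions. Proposition \ref{prop:tight} then provides a solution of \eqref{spde}. By the Yamada--Watanabe theorem in the form of \cite{Ku}, weak existence and pathwise uniqueness imply that every solution equals $\Phi(W^0)$, for a single measurable and adapted map $\Phi$. The density bound is Proposition \ref{prop:L2}.

Now apply Proposition \ref{prop:tight} with the original coefficients. It gives $(\nu^N,W^0)\to(\Phi(W^0),W^0)$ in law along the whole sequence. The law of $W^0$ does not depend on $N$, so Lusin's theorem yields $(\nu^N,\Phi(W^0))\to(\nu,\nu)$ in law. As $\nu$ is continuous and $d_0\le2$, Theorem \ref{thm:limit}(i) follows.
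\end{proof}

\section{The rate of convergence}

The \emph{frozen system} is obtained from \eqref{particles} by putting $\nu_t=\Phi(W^0)_t$ in place of $\nu^N_t$ in the coefficients. With measurable volatilities its solutions need not be strong, so their conditional independence requires a proof.

\begin{lemma}[Conditional independence]\label{lem:iid}
For any weak solution of the frozen system, the pairs $(X^i,\tau^i)$ are i.i.d.\ given $W^0$, and
\begin{equation}\label{representation}
\nu_t=\PP(X^i_t\in\cdot\,,\ t<\tau^i\mid W^0)=\E\bigl[e^{-\kappa L^i_t}\delta_{X^i_t}\mid W^0\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Ignore the killing times at first. Let $(\G^n_t)$ be the augmented filtration of $(W^0,X^1,\dots,X^n)$. For $i\le n$ the process $L^i=\int\one_{X^i=0}\,dX^i$ is adapted to it, and so is $W^i$, because $\alpha>0$. We prove by induction:
\begin{itemize}
\item[(a$_n$)] given $W^0$, the paths $X^1,\dots,X^n$ are i.i.d., with a conditional law that is the same for all weak solutions;
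\item[(b$_n$)] every $(\G^n_t)$-martingale is its initial value plus a sum of stochastic integrals against $W^0,\dots,W^n$.
\end{itemize}
Statement (b$_0$) is It\^o's representation theorem. Statement (a$_n$) gives uniqueness for the martingale problem solved by $(W^0,X^1-L^1,\dots,X^n-L^n)$. A unique solution has the representation property \cite[Theorem III.4.29]{JS}, so (a$_n$) implies (b$_n$).

Assume (a$_n$) and (b$_n$), and write $X=X^{n+1}$. Testing against the representation in (b$_n$) shows that $X_0$ is independent of $\G^n_T$, and that $\E[\,\cdot\mid\G^n_T]=\E[\,\cdot\mid\G^n_t]$ on $\F_t$-measurable variables. It also shows that conditioning on $\G^n_T$ annihilates integrals against $W^{n+1}$ and commutes with integrals against $W^0$. Fix times $0<s_1<\dots<s_k$ and continuous functions $\phi_j:\R_+\to[0,1]$, and let
\[
\xi_t=\E\Bigl[\delta_{X_t}\prod_{j:\,s_j\le t}\phi_j(X_{s_j})\Bigm|\G^n_T\Bigr].
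\]
This process starts from $\nu_0$ and is multiplied by $\phi_j$ at time $s_j$. Between these times, It\^o's formula shows that it solves the linear equation with the frozen coefficients and $\kappa=0$. The case $n=0$ provides a solution of this problem that is a functional of $W^0$. By Proposition \ref{prop:unique}, $\xi$ equals this functional for every $n$ and every weak solution. The total masses $\xi_T(\R_+)$ determine the law of $X$ given $\G^n_T$, so (a$_{n+1}$) follows.

Next, the process $\one_{t<\tau^i}e^{\kappa L^i_t}$ has differential $-e^{\kappa L^i}dM^i$. These processes have no common jumps, and the $L^i_T$ have all exponential moments. Hence $\prod_i\one_{t\wedge t_i<\tau^i}\exp(\kappa L^i_{t\wedge t_i})$ is a martingale of finite variation. By (b$_N$) it is orthogonal to every bounded $(\G^N_t)$-martingale, which gives
\[
\PP(\tau^i>t_i\text{ for all }i\mid\G^N_T)=\prod_ie^{-\kappa L^i_{t_i}}.
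\]
This proves the independence claim and the second equality in \eqref{representation}. Finally, by It\^o's formula the last member of \eqref{representation} solves the linear equation with the frozen coefficients. So does $\nu$, and Proposition \ref{prop:unique} identifies them.
\end{proof}

Put $D_t=\sup_{s\le t}d_0(\nu^N_s,\nu_s)$.

\begin{lemma}\label{lem:frozen}
Suppose that $\int x^r\nu_0(dx)<\infty$ for some $r>1$. For the frozen system, with $\bar D_t=\E[D_t\mid W^0]$, we have
\[
\E D_T^2\le \frac CN,\qquad \E\exp\bigl(\tfrac N4(D_t-\bar D_t)_+^2\bigr)\le2 .
\]
\end{lemma}

\begin{proof}
Changing one pair $(X^i,\tau^i)$ changes $D_t$ by at most $2/N$. By Lemma \ref{lem:iid} and the bounded differences inequality \cite{McD}, we have $\PP(D_t-\bar D_t>y\mid W^0)\le e^{-Ny^2/2}$. Integrating gives the second bound.

For the first, let $\epsilon_i$ be independent random signs and let $\|\cdot\|_*$ be the norm that defines $d_0$. We use symmetrisation, L\'evy's inequality and the Kahane--Khintchine inequality, all found in \cite{LT}. Symmetrise conditionally on $W^0$, and then order the particles by decreasing $\tau^i$. At every time the survivors form an initial segment, so L\'evy's inequality gives
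\[
\E D_T^2\le4\,\E\sup_t\Bigl\|\frac1N\sum_i\epsilon_i\one_{t<\tau^i}\delta_{X^i_t}\Bigr\|_*^2\le8\,\E\sup_t\Bigl\|\frac1N\sum_i\epsilon_i\delta_{X^i_t}\Bigr\|_*^2 .
\]
Let $w(x)=(1+|x|)^{r/2}$ and $v(x)=w(x)\delta_x\in H^{-1}(\R)$, with $\lambda=1$. As $1/w\in L^2$, the argument for \eqref{d0} bounds the last norm by $C\|\Sigma_t\|_{-1}$, where $\Sigma_t=N^{-1}\sum_i\epsilon_iv(X^i_t)$. Since $\|\delta_x-\delta_y\|_{-1}^2=1-e^{-|x-y|}$, we have
\[
\|v(x)-v(y)\|_{-1}\le C(w(x)+w(y))|x-y|^{1/2}.
\]
Together with $w(x)\le w(y)w(x-y)$, this gives
\[
\E\bigl[\|v(X^i_t)-v(X^i_s)\|_{-1}^8\mid\F_0\bigr]\le Cw(X^i_0)^8|t-s|^2 .
\]
Set $\Xi=N^{-2}\sum_iw(X^i_0)^2$. The Kahane--Khintchine and Minkowski inequalities yield
\[
\E\bigl[\|\Sigma_t-\Sigma_s\|_{-1}^8\mid\F_0\bigr]\le C\,\Xi^4|t-s|^2 ,
\]
while $\E[\|\Sigma_0\|_{-1}^2\mid\F_0]\le\Xi$. By Kolmogorov's criterion, $\E[\sup_t\|\Sigma_t\|_{-1}^2\mid\F_0]\le C\,\Xi$. Finally, $\E\,\Xi\le C/N$.
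\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(ii)]
Let
\[
u^i_t=\frac{\mu(t,X^i_t,\nu^N_t)-\mu(t,X^i_t,\nu_t)}{\alpha(t,X^i_t)},\qquad\text{so that }|u^i_t|\le K^2D_t .
\]
Define $\QQ$ by the stochastic exponential of $-\sum_{i\ge1}\int u^i\,dW^i$. Under $\QQ$ the process $W^0$ is still a Brownian motion, the $M^i$ are still martingales, and the particles solve the frozen system. The relative entropy of $\PP$ with respect to $\QQ$ on $\F_t$ is
\[
H_t=\frac12\sum_i\E\int_0^t|u^i_s|^2ds\le\frac{K^4N}2\int_0^t\E D_s^2\,ds .
\]
The variable $\bar D_t=\E_\QQ[D_t\mid W^0]$ depends only on $W^0$ up to time $t$. The entropy inequality $\E Y\le H_t+\log\E_\QQ e^Y$, valid for bounded $\F_t$-measurable $Y$, and Lemma \ref{lem:frozen} give
\[
\tfrac N4\,\E(D_t-\bar D_t)_+^2\le H_t+\log2 .
\]
Since $W^0$ has the same law under both measures, we also have $\E\bar D_t^2\le\E_\QQ D_T^2\le C/N$. Therefore $N\,\E D_t^2\le C+C\int_0^tN\,\E D_s^2\,ds$, and Gronwall's lemma completes the proof.
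\end{proof}

\section{Sharp integrability of the density}

We now work under Assumption \ref{ass:rho} and put $\theta=\rho/\sqrt{1-\rho^2}\in(0,\infty)$. In pathwise estimates, constants may depend on $W^0$.

\subsection{Comparison with reflected Brownian motion}

As in \cite{HL,HMS}, we use the scale function $\zeta_t(x)=\int_0^xdy/\alpha(t,y)$. It is bi-Lipschitz uniformly in $t$, and $\zeta_t(0)=0$. Take a Brownian motion $W$ and a variable $X_0$ of law $\nu_0$, independent of each other and of $W^0$. We write $\bP$ and $\mathbf E$ for averaging over $(X_0,W)$ with $W^0$ held fixed. Let
\[
Y=W+\theta W^0,
\]
let $Z$ be the Skorokhod reflection of $\zeta_0(X_0)+Y$, and put $\bar\nu_t=\bP(Z_t\in\cdot)$ for $t\ge0$. For $s<t$,
\begin{equation}\label{skorokhod}
Z_t=\max\Bigl\{Z_s+Y_t-Y_s,\ \sup_{s\le u\le t}(Y_t-Y_u)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:compare}
Almost surely, for each $r>1$ there is $C$ such that, for all $t\le T$ and all Borel sets $U\subset\R_+$,
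\[
C^{-1}\bar\nu_t(\zeta_t(U))^r\le\nu_t(U)\le C\bar\nu_t(\zeta_t(U))^{1/r}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $X_t=\zeta_t^{-1}(Z_t)$ is a reflected process with volatilities $\alpha,\beta$ and a bounded drift. Its reflection term $L$ is at most $K$ times that of $Z$. Let $\mathcal D$ be the Girsanov density which shifts only $W$ and changes this drift to $\mu(t,X_t,\nu_t)$. The law of $W^0$ is unchanged, so $\mathbf E\mathcal D=1$. As in \eqref{representation},
\[
\nu_t(U)=\mathbf E\bigl[\mathcal De^{-\kappa L_t};\,X_t\in U\bigr].
\]
This holds for all $t$ simultaneously, since both measures are weakly continuous in $t$. The variables $\mathcal D$, $\mathcal D^{-1}$ and $e^{\kappa L_T}$ have all moments under $\PP$, and hence almost surely under $\bP$. Both bounds now follow from H\"older's inequality.
\end{proof}

\subsection{The critical exponent}

For a continuous path $v$ and $\eps\in(0,1)$, define
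\[
f_\eps(v)=\bP(W_u+v_u\le\eps\text{ for all }u\le1),\qquad
J_\eps(\theta,a)=\frac{\log\PP(f_\eps(\theta W^0)\ge\eps^a)}{\log\eps}.
\]
The function $J_\eps$ is non-increasing in $a$. A unit time interval contains about $\eps^{-2}$ intervals at spatial scale $\eps$, which leads us to set
\begin{equation}\label{gamma}
\gamma(\rho)=\hat\gamma(\theta):=\inf\Bigl\{a>0:\liminf_{\eps\to0}J_\eps(\theta,a)<2\Bigr\}.
\end{equation}
The event $\{\sup_{u\le1}\theta W^0_u\le\eps/2\}$ has probability at least $c\eps$, and on it $f_\eps(\theta W^0)\ge c\eps$. Hence $\hat\gamma\le1$ and
\begin{equation}\label{Jtwo}
\limsup_{\eps\to0}J_\eps(\theta,2)\le1 .
\end{equation}

Write $P_{s,t}(x,y)=\bP(Z_t\le y\mid Z_s=x)$. By \eqref{skorokhod}, this depends only on the increments of $W^0$ on $[s,t]$ and is non-increasing in $x$. Consequently, for $s<t<u$,
\begin{equation}\label{product}
P_{s,u}(x,z)\ge P_{s,t}(x,y)P_{t,u}(y,z),\qquad \bar\nu_t([0,y])\ge\bar\nu_s([0,x])P_{s,t}(x,y).
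\end{equation}
By scaling, $P_{s,s+lt}(\sqrt l\,x,\sqrt l\,y)$ has the same law as $P_{0,t}(x,y)$.

\begin{lemma}[One step]\label{lem:block}
If $a>\hat\gamma(\theta)$, there are $\eps,\eta\in(0,1)$ such that $\eps^{-2}$ is an integer, $\eps^{-\eta}\ge6$, and
\[
\PP\bigl(P_{0,t}(1,\eps)\ge\eps^a\bigr)\ge\eps^{2-\eta}\qquad\text{for all }t\in[\tfrac12,1].
\]
\end{lemma}

\begin{proof}
By \eqref{skorokhod} and time reversal, $P_{0,t}(1,\eps)$ has the law of
\[
\bP\bigl(Y_u\le\eps\text{ for }u\le t,\ Y_t\le\eps-1\bigr).
\]
For $t\in[\frac12,1]$ this is at least $\bP(Y_u+2u\le\eps\text{ for }u\le1)$. By the Cameron--Martin formula and H\"older's inequality, the latter is at least $c_rf_\eps(\theta W^0)^r$ for every $r>1$, with $c_r>0$ deterministic.

By \eqref{gamma} there are $a_0<a$, $\eta\in(0,1)$ and arbitrarily small $\delta$ with $\PP(f_\delta(\theta W^0)\ge\delta^{a_0})\ge\delta^{2-2\eta}$. Round $\delta$ up to the nearest $\eps$ for which $\eps^{-2}$ is an integer. Then $f_\eps\ge f_\delta$, and $\eps/\delta\to1$ as $\delta\to0$. Choose $r$ with $ra_0<a$ and take $\delta$ small.
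\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
If $a>\hat\gamma(\theta)$, then $\limsup_{\eps\to0}J_\eps(\theta,a)<2$. If $0<a<\hat\gamma(\theta)$, then $\liminf_{\eps\to0}J_\eps(\theta,a)>2$. The function $\hat\gamma$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\hat\gamma<b<a$, and take $\eps,\eta$ from Lemma \ref{lem:block} applied to $b$. Put $s_n=\sum_{0\le j<n}\eps^{2j}$. By \eqref{product},
\[
P_{0,s_n}(1,\eps^n)\ge\prod_{0\le j<n}P_{s_j,s_{j+1}}(\eps^j,\eps^{j+1}),
\]
and the factors are independent copies of $P_{0,1}(1,\eps)$. For $n\ge1$ we have $s_n\ge1$, so \eqref{skorokhod} bounds the left-hand side by a variable with the law of $f_{\eps^n}(\theta W^0)$. Hence $J_{\eps^n}(\theta,b)\le2-\eta$. Since $f_\delta$ increases with $\delta$, we get $\limsup_{\delta\to0}J_\delta(\theta,a)\le2-\eta$.

Wiener measure $\mathsf w$ is log-concave: $\mathsf w((1-s)U_0+sU_1)\ge\mathsf w(U_0)^{1-s}\mathsf w(U_1)^s$ for closed convex sets $U_0,U_1$ \cite{Bo}. Applying this to $W$ shows that $f_\eps$ is log-concave. Let $\theta=(1-s)\theta_0+s\theta_1$ and $a=(1-s)a_0+sa_1$. If $f_\eps(\theta_iv_i)\ge\eps^{a_i}$ for $i=0,1$, then the convex combination $v=((1-s)\theta_0v_0+s\theta_1v_1)/\theta$ satisfies $f_\eps(\theta v)\ge\eps^a$. Applying log-concavity now to $W^0$, we obtain
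\begin{equation}\label{Jconvex}
J_\eps(\theta,a)\le\frac{(1-s)\theta_0}\theta J_\eps(\theta_0,a_0)+\frac{s\theta_1}\theta J_\eps(\theta_1,a_1).
\end{equation}
Taking $a_i>\hat\gamma(\theta_i)$ and using the first claim proves that $\hat\gamma$ is convex.

Finally, suppose that $\liminf J_\eps(\theta,a)\le2$. By \eqref{Jtwo} and \eqref{Jconvex} with $\theta_0=\theta_1$, we have $\liminf J_\eps(\theta,(1-s)a+2s)\le2-s$ for all $s\in(0,1)$. Letting $s\downarrow0$ gives $\hat\gamma(\theta)\le a$, which proves the second claim.
\end{proof}

Let $\varphi$ and $\mathcal N$ denote the standard normal density and distribution function.

\begin{lemma}[Explicit bounds]\label{lem:bounds}
We have $\hat\gamma(\theta)>0$ and, for every $q>1$,
\[
\frac1{1+\rho^2(q-1)}-\frac2q\le\hat\gamma(\theta)\le\frac1{1+\theta^2+\theta\varphi(\theta)} .
\]
\end{lemma}

\begin{proof}
\emph{Lower bound.} For a Gaussian measure, let $T_\rho F(v)=\E F(\rho v+\sqrt{1-\rho^2}\,v')$, where $v'$ is distributed according to that measure. Nelson's inequality \cite{Ne} states that
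\[
\|T_\rho F\|_q\le\|F\|_{1+\rho^2(q-1)} .
\]
On Wiener space, $f_\eps(\theta\,\cdot)=T_\rho\one_U$ with $U=\{v:\sup_{u\le1}v_u\le\sqrt{1-\rho^2}\,\eps\}$, and $\mathsf w(U)\le\eps$. Markov's inequality therefore gives
\[
J_\eps(\theta,a)\ge\frac q{1+\rho^2(q-1)}-qa,
\]
which proves the lower bound.

\emph{Positivity.} The variables $\xi_k=2^kW_{4^{-k}}$ form a stationary Gaussian Markov chain with transition operator $T_{1/2}$. The inequalities of H\"older and Nelson give $\|F\,T_{1/2}F'\|_{3/2}\le\|F\|_3\|F'\|_{3/2}$. Iterating, we obtain the decoupling inequality (cf.\ \cite{KLS})
\[
\E\prod_kF_k(\xi_k)\le\prod_k\|F_k\|_3 .
\]
Define $\xi^0_k$ from $W^0$ in the same way, and choose $n$ with $2^n\le1/\eps<2^{n+1}$. The event defining $f_\eps(\theta W^0)$ forces $\xi_k\le1-\theta\xi^0_k$ for $0\le k<n$. Using the decoupling inequality first for $W$ and then for $W^0$, we find
\[
f_\eps(\theta W^0)\le\prod_{k<n}\mathcal N(1-\theta\xi^0_k)^{1/3},\qquad
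\E f_\eps(\theta W^0)^q\le\bigl(\E\,\mathcal N(1-\theta\xi^0_0)^q\bigr)^{n/3}.
\]
For large $q$ the last expectation is at most $2^{-12}$, so $\E f_\eps(\theta W^0)^q\le16\eps^4$. Markov's inequality gives $\liminf J_\eps(\theta,1/q)\ge3$, and hence $\hat\gamma\ge1/q$.

\emph{Upper bound.} Here we use the mechanism behind Brownian slow points \cite{Da}. Let $\ell(z)$ be the principal Dirichlet eigenvalue of $-\partial_{xx}+x\partial_x$ on $(-\infty,z)$, in $L^2(\varphi)$. Passing to the Ornstein--Uhlenbeck process $e^{-u}W_{e^{2u}}$ gives the classical estimate \cite{Br}
\[
\PP\bigl(W_u\le\eps+z\sqrt u\text{ for all }u\le1\bigr)\ge\eps^{\ell(z)+o(1)} .
\]
The function $\ell$ is strictly decreasing, and $\ell(-1)=2$ because $x^2-1$ is a positive eigenfunction on $(-\infty,-1)$. Fix $c\in(0,1)$. The event that $\theta W^0_u\le\eps/2-\theta c\sqrt u$ for all $u\le1$ has probability at least $\eps^{\ell(-c)+o(1)}$, where $\ell(-c)<2$. On this event $f_\eps(\theta W^0)\ge\eps^{\ell(\theta c)+o(1)}$. Hence $\hat\gamma(\theta)\le\ell(\theta c)$. For $z>0$, the Rayleigh quotient of the function $z-x$ gives
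\[
\ell(z)\le\frac{\mathcal N(z)}{(1+z^2)\mathcal N(z)+z\varphi(z)}\le\frac1{1+z^2+z\varphi(z)} .
\]
Let $c\uparrow1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}}

\begin{proof}[Properties of $\gamma$]
By Lemmas \ref{lem:convex} and \ref{lem:bounds}, $\hat\gamma$ is positive and convex on $(0,\infty)$. It tends to $1$ at $0$ and to $0$ at infinity. It is therefore continuous and strictly decreasing. The upper bound gives $\gamma(\rho)<(1+\theta^2)^{-1}=1-\rho^2$.

For $\rho=1/5$, the lower bound with $q=12$ gives $\gamma\ge19/36>1/2$. For $\rho=2/3$ we have $\theta^2=4/5$ and $\theta\varphi(\theta)>0.23$, so $\gamma<1/2$. Thus $1/5<\rho_c<2/3$.
\end{proof}

\begin{proof}[Proof of part (i)]
Fix $0<a<\hat\gamma$ and $t_0>0$. We first show that, almost surely,
\begin{equation}\label{boundary}
\bar\nu_t([0,x])\le Cx^a\qquad\text{for all }x>0,\ t\in[t_0,T].
\end{equation}
By Lemma \ref{lem:convex} there is $\eta>0$ with $\PP(f_\eps(\theta W^0)\ge\eps^a)\le\eps^{2+2\eta}$ for small $\eps$. For $t\ge t_0$, formula \eqref{skorokhod} bounds $\bar\nu_t([0,\eps])$ by a variable with the law of $f_{\eps/\sqrt{t_0}}(\theta W^0)$. The Borel--Cantelli lemma gives $\bar\nu_{t'}([0,\eps])\le C\eps^a$ for all small dyadic $\eps$ and all $t'\in\eps^{2+\eta}\mathbb Z\cap[t_0,T+1]$.

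For general $t$, let $t'$ be the next grid point. By \eqref{skorokhod}, $Z_{t'}\le Z_t+\osc_{[t,t']}Y$. By L\'evy's modulus of continuity for $W^0$, this oscillation is at most $\eps/2$ with $\bP$-probability at least $1/2$, for all small $\eps$ and uniformly in $t$. It is independent of $Z_t$ under $\bP$. Hence $\bar\nu_t([0,\eps/2])\le2\bar\nu_{t'}([0,\eps])$, which proves \eqref{boundary}.

We now pass from intervals at the boundary to arbitrary sets. Let $t\in[2t_0,T]$ and $\delta\in(0,a/2)$, and let $U$ be a Borel set with $|U|\le\eps$, where $\eps$ is small. Cover $U\setminus[0,\eps]$ by the sets $U_x=U\cap[x,2x)$ for $x=2^k\eps<1$, together with $U_1=U\cap[1,\infty)$, for which we take $x=1$. For each piece put $s=t-x^2\eps^{2\delta}$.

Suppose that $Z_t\in U_x$ and $\osc_{[s,t]}Y<x$. Then \eqref{skorokhod} gives $Z_t=Z_s+Y_t-Y_s$, and if $x<1$ it follows that $Z_s\le3x$. Under $\bP$, the increment $Y_t-Y_s$ is independent of $Z_s$ and has a density bounded by $(x\eps^\delta)^{-1}$. L\'evy's modulus also gives
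\[
\theta\osc_{[s,t]}W^0\le Cx\eps^\delta\sqrt{\log(1/\eps)}\le x/2 .
\]
Using \eqref{boundary}, $a\le1$ and $x\ge\eps$, we obtain
\[
\bar\nu_t(U_x)\le Cx^a\frac{\eps}{x\eps^\delta}+\bP\bigl(\osc_{[s,t]}W\ge x/2\bigr)\le C\eps^{a-\delta}+Ce^{-c\eps^{-2\delta}} .
\]
There are $O(\log(1/\eps))$ pieces, so $\bar\nu_t(U)\le C\eps^{a-2\delta}$.

Combining this with Lemma \ref{lem:compare}, and taking countably many values of the parameters, we conclude that almost surely, for all $0<b<\hat\gamma$ and $t_0>0$,
\begin{equation}\label{allsets}
\nu_t(U)\le C|U|^b\qquad\text{for all Borel }U\text{ and }t\in[t_0,T].
\end{equation}
In particular $\nu_t$ has a density. Taking $U=\{V_t>y\}$ gives $|\{V_t>y\}|\le Cy^{-1/(1-b)}$. Since $\|V_t\|_1\le1$, the norms $\|V_t\|_p$ are bounded on $[t_0,T]$ whenever $1\le p<1/(1-b)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Fix $a>\hat\gamma$ and take $\eps,\eta$ from Lemma \ref{lem:block}. Divide an interval $I=[s,s+l]$ into $\eps^{-2}$ equal parts, and call those contained in the right half of $I$ its \emph{children}. There are at least $\eps^{-2}/3$ of them. A child with left endpoint $s'$ is \emph{good} if
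\[
P_{s,s'}(\sqrt l,\eps\sqrt l)\ge\eps^a .
\]
This event depends only on the increments of $W^0$ on $[s,s']$, and it has probability at least $\eps^{2-\eta}$. The expected number of good children is therefore at least $\eps^{-\eta}/3\ge2$.

Let $\mathcal E_n(I)$ be the event that there is a chain $I=I_0\supset I_1\supset\dots\supset I_n$ in which each interval is a good child of the previous one. It depends only on the increments in $I$. By scaling, its probability $\pi_n$ does not depend on $I$. For a child $I'$, the event $\mathcal E_n(I')$ is independent of the event that $I'$ is good, so $\pi_n>0$ by induction. The events $\mathcal E_n(I')$ for distinct children are also independent. Bonferroni's inequality gives
\[
\pi_n\ge\pi_{n+1}\ge2\pi_n-\eps^{-4}\pi_n^2 ,
\]
and therefore $\pi_n\ge\eps^4$ for every $n$.

Each open interval contains infinitely many disjoint intervals, and the corresponding events are independent. So, almost surely, every open subinterval of $(0,T)$ contains some $I=[s,s+l]$ for which all the $\mathcal E_n(I)$ occur. If $t_n$ is the left endpoint of the last interval of a chain of length $n$, then \eqref{product} gives
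\[
\bar\nu_{t_n}([0,\eps^n\sqrt l])\ge\bar\nu_s([0,\sqrt l])\,\eps^{an}.
\]
The first factor on the right is positive, by \eqref{skorokhod} and because Wiener measure has full support. It follows that, for every $b>a$ and $k\ge1$, the set
\[
\mathcal O_{b,k}=\bigl\{t\in(0,T):\bar\nu_t([0,\delta))>\delta^b\text{ for some }\delta\in(0,1/k)\bigr\}
\]
is dense. It is also open, because $\bar\nu$ is weakly continuous and $[0,\delta)$ is open in $\R_+$.

By Baire's theorem, the intersection of the $\mathcal O_{b,k}$ over all $k$ and all rational $b>\hat\gamma$ is a dense $G_\delta$ set. At these times, Lemma \ref{lem:compare} shows that the lower limit in (ii) is at most $\hat\gamma$, and \eqref{allsets} shows that it is at least $\hat\gamma$. Finally, if $V_t\in L^p$, then H\"older's inequality gives $\nu_t([0,\eps])\le\|V_t\|_p\,\eps^{1-1/p}$. At the times just constructed this forces $1-1/p\le\hat\gamma$, that is, $p\le p_*$.
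\end{proof}

\end{document}
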